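# A SHORT PROOF OF THE STRUCTURE THEOREM FOR ERGODIC TYPE BELLMAN EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaise and Sheu proved that an ergodic type Bellman equation with a positive quadratic gradient term is solvable exactly when its constant lies in a half-line $[\Lambda^*,\infty)$. The associated diffusion is transient above $\Lambda^*$; at $\Lambda^*$ it is ergodic and the solution is unique. We give a short proof under their assumptions. Recurrence is read off from the definition of $\Lambda^*$ by one convex combination, without large deviations and without any estimate of the solution at infinity. The rest of the classification follows from a single supermartingale. Their stability and representation theorems are obtained in the same way.

## 1. Introduction

The subject of this paper is the equation

$$
F[W]\equiv\tfrac12D_i(a^{ij}D_jW)+\tfrac12\hat a^{ij}D_iWD_jW+b\cdot\nabla W+V=\Lambda\qquad\text{in }\mathbb R^N \tag{1.1}
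$$

for an unknown function $W$ and an unknown constant $\Lambda$. The matrices $a(x)$, $\hat a(x)$ are symmetric and positive-definite, and repeated indices are summed. The equation arises in risk-sensitive control over an infinite horizon. Each solution proposes the feedback control $\hat a\nabla W$, and with it the diffusion

$$
dX_t=(\tilde b+\hat a\nabla W)(X_t)\,dt+a^{1/2}(X_t)\,d\beta_t,\qquad \tilde b^i\equiv b^i+\tfrac12D_ja^{ij}, \tag{1.2}
$$

where $\beta$ is a Brownian motion. Under conditions (A1)–(A3) below, Kaise and Sheu [10, Theorems 2.6, 3.2, 3.7 and 3.8] proved the following structure theorem.

1. There is $\Lambda^*\in\mathbb R$ such that (1.1) is solvable if and only if $\Lambda\ge\Lambda^*$.
2. The diffusion (1.2) is transient if $\Lambda>\Lambda^*$ and ergodic if $\Lambda=\Lambda^*$.
3. For $\Lambda=\Lambda^*$, the solution is unique up to an additive constant.

The hard part is ergodicity. In [10], the Donsker–Varadhan upper bound [4], a tightness estimate for occupation measures and a study of the zeros of the rate function show that transience forces exponential decay of the semigroup. A limit of ratios of Green functions then leads to a solution with a constant below $\Lambda^*$.

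The theory was developed further by Ichihara [7, 8], Ichihara and Sheu [9] and Robertson and Xing [13]. In the form collected in [13, Section 2], the ergodic solution comes with the global bound $\sup(W-W_0)<\infty$, where $W_0$ is the function in (A3). For power Hamiltonians and coercive potentials, Barles and Meireles [2] construct a solution with such a bound by a second approximation scheme, and identify its constant by comparison in exterior domains. Our comparison with [7–9] rests on the accounts of them in [1, 2, 13].

The proof given here needs none of these devices. We define $\Lambda^*=\inf_U\sup_xF[U](x)$ and take any solution with this constant. If its diffusion were transient, adding the logarithm of a Green potential would push $F$ below $\Lambda^*$ on a prescribed ball without raising it elsewhere. On the other hand, $F[W_0]$ is below $\Lambda^*$ outside a ball. A convex combination of the two functions then has $\sup F<\Lambda^*$, which is impossible.

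This step is the main simplification, and its ingredients are known separately. The inf–sup definition is that of the generalized principal eigenvalue (cf. [2, 3]). Adding a logarithm to a solution occurs in the proof of [10, Theorem 3.7]; see also the criticality theory of [8]. Convex combinations appear in [10, Lemma 5.3] and are a standard way to gain strict inequalities in weak KAM theory (cf. [5]).

Section 2 proves assertion 1. It follows the usual plan of a Bernstein estimate and exhaustion by balls (cf. [2, 10]), but one short estimate serves both to solve the Dirichlet problem and to pass to the limit. Thus no existence theorem for quasilinear equations is quoted. Section 3 proves assertions 2 and 3. Sections 4 and 5 deduce the two remaining theorems of [10], on perturbation and on the representation of $\Lambda^*$. Only textbook facts on linear equations and diffusions, and Schaefer's fixed point theorem, are used without proof.

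When $\hat a=a$, the function $e^W$ solves a linear equation. Our recurrence argument is then close to the perturbation theory of subcritical operators [12, Chapter 4], and to the link between ergodicity and strict monotonicity of the principal eigenvalue established in [1].

## 2. The half-line of admissible constants

All coefficients are smooth, that is, $C^\infty$. The assumptions are those of [10].

**(A1)** $\nu_1I\le a(x)\le\nu_2I$ on $\mathbb R^N$, with constants $\nu_1,\nu_2>0$.

**(A2)** $\mu_1I\le\hat a(x)\le\mu_2I$ on $\mathbb R^N$, with constants $\mu_1,\mu_2>0$.

**(A3)** $F[W_0](x)\to-\infty$ as $|x|\to\infty$ for some smooth $W_0$.

They are in force throughout. We put

$$
\Lambda^*\equiv\inf_{U\in C^\infty(\mathbb R^N)}\ \sup_{x\in\mathbb R^N}F[U](x), \tag{2.1}
$$

$$
Q(p)\equiv\tfrac12\hat ap\cdot p,\qquad L_U\equiv\tfrac12a^{ij}D_{ij}+(\tilde b+\hat a\nabla U)\cdot\nabla .
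$$

The map $U\mapsto F[U](x)$ is convex for each $x$, and

$$
F[U+w]-F[U]=L_Uw+Q(\nabla w)=L_{U+w/2}\,w. \tag{2.2}
$$

We write $B_r=\{|x|<r\}$ and fix $\alpha\in(0,1)$. For a linear operator $L=\frac12a^{ij}D_{ij}+\gamma\cdot\nabla$ on a ball $B$, we use the following facts from [6].

**(E1)** If $\gamma,f\in C^\alpha(\bar B)$, then $L$ obeys the weak maximum principle, and the problem $Lu=f$, $u|_{\partial B}=0$ has a unique solution in $C^{2,\alpha}(\bar B)$. Its norm is bounded in terms of the $C^\alpha$ norms of $\gamma$ and $f$ (Theorems 3.1, 3.7, 6.6, 6.14).

**(E2)** For fixed smooth $\gamma$, bounds on $|u|$ and $|Lu|$ give a $C^{1,\alpha}$ bound for $u$ on smaller balls, and on $\bar B$ if $u|_{\partial B}=0$ (Theorems 9.11, 9.13 and Sobolev imbedding).

**(E3)** For fixed smooth $\gamma$, bounds on $|u|$ and $\|Lu\|_{C^\alpha}$ give a $C^{2,\alpha}$ bound on smaller balls. If $Lu$ is locally $C^{k,\alpha}$, then $u$ is locally $C^{k+2,\alpha}$ (Theorems 6.2, 6.17).

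In particular, a $C^2$ function $W$ is smooth if $F[W]$ is smooth.

**Lemma 2.1.** *Let $B$ be a ball and $\eta\in C^2(\bar B)$ with $0\le\eta\le1$. Suppose that $W\in C^3(B)\cap C^1(\bar B)$ satisfies $F[W]=g$ in $B$, where $|g|+|\nabla g|\le M$. Then*

$$
\max_{\bar B}\eta|\nabla W|\le\max\Big\{C,\ \max_{\partial B}\eta|\nabla W|\Big\},
$$

*where $C$ depends only on $B$, $\eta$, $M$ and the coefficients.*

*Proof.* Write $P=|\nabla W|$, $S=|D^2W|$ and $m=\max\eta P$. We may assume that $m\ge1$ and that the maximum is attained at some $x_0\in B$. All the estimates below are at $x_0$, where $P=m/\eta\ge m\ge1$.

Differentiating the equation gives $|L_WD_kW|\le C(S+P^2)$. Hence

$$
L_W(P^2)=a^{ij}D_{ik}WD_{jk}W+2D_kW\,L_WD_kW\ge\nu_1S^2-C(PS+P^3)\ge\tfrac{\nu_1}2S^2-CP^3 .
$$

Since $P^2-m^2\eta^{-2}$ has a local maximum at $x_0$,

$$
L_W(P^2)\le m^2L_W(\eta^{-2})\le Cm^2(\eta^{-4}+P\eta^{-3})\le CP^4/m .
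$$

As $P^3\le P^4/m$, we obtain $S\le CP^2/\sqrt m$. The equation itself now gives

$$
\tfrac{\mu_1}2P^2\le Q(\nabla W)\le C(S+P)\le CP^2/\sqrt m ,
$$

and so $m\le C$. $\square$

**Lemma 2.2.** *Let $U\in C^\infty(\mathbb R^N)$ satisfy $F[U]\le\Lambda$. Then $F[W]=\Lambda$ has a smooth solution in every ball $B$.*

*Proof.* Put $f=\Lambda-F[U]\ge0$. For $w\in C^{1,\alpha}(\bar B)$, let $Tw$ be the solution $v$ of the linear problem

$$
L_{U+w/2}\,v=f\quad\text{in }B,\qquad v=0\quad\text{on }\partial B .
$$

By (E1), $T$ maps bounded sets of $C^{1,\alpha}(\bar B)$ into bounded sets of $C^{2,\alpha}(\bar B)$. It is therefore compact on $C^{1,\alpha}(\bar B)$, and it is continuous by uniqueness for the linear problem. By (2.2), a fixed point $w$ gives the solution $W=U+w$. Schaefer's theorem [6, Theorem 11.3] provides a fixed point if the solutions of $w=tTw$, $0\le t\le1$, form a bounded set.

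Such a $w$ vanishes on $\partial B$ and satisfies

$$
L_{U+w/2}\,w=L_Uw+Q(\nabla w)=tf .
$$

Thus $L_{U+w/2}\,w\ge0$ and $L_Uw\le f=L_U\psi$, where $\psi=T0$. The maximum principle gives $\psi\le w\le0$, and hence $|\nabla w|\le|\nabla\psi|$ on $\partial B$. Since $F[U+w]=F[U]+tf$, Lemma 2.1 with $\eta=1$ bounds $\nabla w$ on $\bar B$ uniformly. So $w$ and $L_Uw$ are uniformly bounded, and (E2) gives the required bound in $C^{1,\alpha}(\bar B)$. $\square$

**Lemma 2.3.** *Let $W_n\in C^\infty(B_n)$ with $W_n(0)=0$. Suppose that, on every ball, $F[W_n]$ is bounded in $C^1$ for large $n$ and converges to a constant $\Lambda$. Then a subsequence of $W_n$ converges in $C^2_{\rm loc}$ to a smooth solution of (1.1).*

*Proof.* Lemma 2.1 on $B_r$, with $\eta=1-|x|^2/r^2$, shows that $\nabla W_n$ is locally bounded uniformly in $n$. The same is then true of $W_n$ and, by the equation, of $a^{ij}D_{ij}W_n$. By (E2), $W_n$ is bounded in $C^{1,\alpha}_{\rm loc}$. By the equation and (E3), it is bounded in $C^{2,\alpha}_{\rm loc}$. The Arzelà–Ascoli theorem completes the proof. $\square$

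**Theorem 2.4.** *$\Lambda^*$ is finite, and (1.1) has a smooth solution if and only if $\Lambda\ge\Lambda^*$.*

*Proof.* By (A3), $\Lambda^*\le\sup F[W_0]<\infty$. Fix $\eta\in C_0^\infty(\mathbb R^N)$ with $\int\eta^2dx=1$. For every smooth $U$, integration by parts gives

$$
\begin{aligned}
\sup F[U]\ge\int\eta^2F[U]\,dx&=\int\big\{Q(\eta\nabla U)+(\eta b-a\nabla\eta)\cdot\eta\nabla U+\eta^2V\big\}dx\\
&\ge\int\Big\{\eta^2V-\frac{|\eta b-a\nabla\eta|^2}{2\mu_1}\Big\}dx .
\end{aligned}
$$

Hence $\Lambda^*>-\infty$.

By (2.1), every solution has $\Lambda\ge\Lambda^*$. Conversely, if $\Lambda\ge\Lambda^*$, there are smooth $U_n$ with $F[U_n]\le\Lambda+1/n$. Lemma 2.2 gives solutions of $F[W_n]=\Lambda+1/n$ in $B_n$, and Lemma 2.3 applies to $W_n-W_n(0)$. $\square$

## 3. Classification by the associated diffusion

### 3.1. Transience and ergodicity

Let $(W,\Lambda)$ solve (1.1). The diffusion (1.2) has generator $L_W$ and is defined up to an explosion time $\zeta$. We recall two facts that hold for every diffusion with a smooth, locally uniformly elliptic generator $L$.

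**(D1)** Exactly one of the following cases occurs [12, Sections 2.8, 4.2, 4.3].

- *Recurrence.* From every starting point, almost surely, $\zeta=\infty$ and $X$ visits every ball at arbitrarily large times.
- *Transience.* For every nonnegative $f\in C_0^\infty(\mathbb R^N)$, the potential $Gf(x)=E_x\int_0^\zeta f(X_t)\,dt$ is finite. In this case $Gf$ is smooth and $LGf=-f$.

**(D2)** Suppose that $X$ is recurrent and that the hitting time $\tau_K$ of some closed ball $K$ has $E_x\tau_K$ locally bounded in $x$. Then $X$ is *ergodic*: it has a unique invariant probability measure $\mu$, and $t^{-1}\int_0^tg(X_s)\,ds\to\int g\,d\mu$ almost surely for bounded measurable $g$ [11, Chapter 4].

By (A1) and (A2), we can fix $c,\bar c>0$ with $ca\le\hat a\le\bar ca$. Comparing (2.2) with the identity $L_We^{kw}=ke^{kw}(L_Ww+\frac k2a\nabla w\cdot\nabla w)$, we find for every smooth $w$

$$
\frac{L_We^{cw}}{c\,e^{cw}}\ \le\ F[W+w]-\Lambda\ \le\ \frac{L_We^{\bar cw}}{\bar c\,e^{\bar cw}} . \tag{3.1}
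$$

The left inequality yields a supermartingale. The case $U=W_0$ of the next lemma is essentially (3.15) of [10].

**Lemma 3.1.** *For smooth $U$, put $\phi=e^{c(U-W)}$ and*

$$
Z_t=\phi(X_t)\exp\Big(c\int_0^t\big(\Lambda-F[U](X_s)\big)ds\Big),\qquad t<\zeta .
$$

*Then $E_x[Z_\tau;\ \tau<\zeta]\le\phi(x)$ for every stopping time $\tau$.*

*Proof.* By (3.1), $L_W\phi+c(\Lambda-F[U])\phi\le0$. If $\zeta_n$ is the exit time from $B_n$, Itô's formula gives $E_xZ_{\tau\wedge n\wedge\zeta_n}\le\phi(x)$. Let $n\to\infty$ and apply Fatou's lemma. $\square$

From now on, $W^*$ denotes any solution of (1.1) with $\Lambda=\Lambda^*$.

**Theorem 3.2.** *If $(W,\Lambda)$ solves (1.1) and $\Lambda>\Lambda^*$, then the diffusion (1.2) is transient.*

*Proof.* Take $U=W^*$ and $\tau=t$ in Lemma 3.1. For every closed ball $K$,

$$
P_x(X_t\in K,\ t<\zeta)\le\frac{\phi(x)}{\min_K\phi}\,e^{-c(\Lambda-\Lambda^*)t},
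$$

which is integrable in $t$. $\square$

**Theorem 3.3.** *The diffusion (1.2) with $W=W^*$ does not explode and is ergodic.*

*Proof.* By (A3), there is a closed ball $K$ outside which $F[W_0]\le\Lambda^*-1$.

Suppose that $X$ is transient. Choose a nonnegative $f\in C_0^\infty(\mathbb R^N)$ that is positive on $K$, and set

$$
h=1+Gf,\qquad U=W^*+\bar c^{\,-1}\log h .
$$

The right inequality in (3.1) gives $F[U]\le\Lambda^*-f/(\bar ch)$. So $F[U]\le\Lambda^*$ everywhere, and $F[U]\le\Lambda^*-\delta$ on $K$ for some $\delta>0$. By convexity, for $0<t<1$,

$$
F[(1-t)U+tW_0]-\Lambda^*\le
\begin{cases}
-(1-t)\delta+t\max_K(F[W_0]-\Lambda^*)&\text{on }K,\\[2pt]
-t&\text{outside }K .
\end{cases}
$$

For small $t$, both bounds are negative constants, contrary to (2.1). Hence $X$ is recurrent; in particular $\tau_K<\zeta=\infty$ almost surely.

Now take $U=W_0$ and $\tau=\tau_K$ in Lemma 3.1. Since $\Lambda^*-F[W_0](X_s)\ge1$ for $s<\tau_K$, we get

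$$
E_xe^{c\tau_K}\le\frac{\phi(x)}{\min_K\phi},\qquad\phi=e^{c(W_0-W^*)} .
$$

By (D2), $X$ is ergodic. $\square$

### 3.2. Uniqueness at the critical value

Once recurrence is known, uniqueness follows from the classical Liouville argument, as in [10].

**Theorem 3.4.** *If $U$ is smooth and $F[U]\le\Lambda^*$, then $U-W^*$ is constant. In particular, the solution of (1.1) with $\Lambda=\Lambda^*$ is unique up to an additive constant.*

*Proof.* Apply Lemma 3.1 with $W=W^*$ and with $\tau$ the hitting time of an arbitrary closed ball $K$. This time is finite by Theorem 3.3, so $\min_K\phi\le\phi(x)$. Shrinking $K$ to a point $y$ gives $\phi(y)\le\phi(x)$ for all $x,y$. $\square$

This completes the proof of the structure theorem.

**Remark 3.5.** Apart from the comparison $ca\le\hat a\le\bar ca$, conditions (A1) and (A2) were used only on bounded sets. In Sections 2 and 3, (A3) may be weakened to $\limsup_{|x|\to\infty}F[W_0]<\Lambda^*$: replace $\Lambda^*-1$ by $\Lambda^*-\varepsilon$ in the proof of Theorem 3.3.

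## 4. Perturbation of the potential

Let $v_n$ be smooth functions such that $v_n$ and $\nabla v_n$ are bounded on $\mathbb R^N$ uniformly in $n$, and $v_n\to0$ locally uniformly. Condition (A3) holds for the potential $V+v_n$ with the same $W_0$. Let $(W_n^*,\Lambda_n^*)$ be the corresponding critical solution, and normalize $W_n^*(0)=W^*(0)=0$. The following result contains [10, Proposition 4.1 and Theorem 4.2].

**Theorem 4.1.** *$\Lambda_n^*\to\Lambda^*$, and $W_n^*\to W^*$ in $C^2_{\rm loc}$.*

*Proof.* Fix $0<t<1$. Using $(1-t)W^*+tW_0$ in the definition of $\Lambda_n^*$, we get

$$
\Lambda_n^*\le(1-t)\Lambda^*+\sup\big(tF[W_0]+v_n\big).
$$

By (A3), the supremum is attained in a ball independent of $n$, so it tends to $t\sup F[W_0]$. Letting $n\to\infty$ and then $t\to0$ gives $\limsup\Lambda_n^*\le\Lambda^*$.

By (2.1), $|\Lambda_n^*-\Lambda^*|\le\|v_n\|_\infty$, so the $\Lambda^*_n$ are bounded. Since $F[W_n^*]=\Lambda_n^*-v_n$, Lemma 2.3 shows that every subsequence of $(W_n^*,\Lambda_n^*)$ has a further subsequence converging to a solution $(W,\Lambda)$ of (1.1), with $\Lambda\le\Lambda^*$ and $W(0)=0$. By Theorems 2.4 and 3.4, this limit is $(W^*,\Lambda^*)$. $\square$

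## 5. A variational formula for $\Lambda^*$

Let $\mu^*$ be the invariant probability measure given by Theorem 3.3. Let $\mathcal U$ be the set of smooth $U$ for which $F[U]$ is bounded above.

**Theorem 5.1.** *We have*

$$
\Lambda^*=\max_\mu\ \inf_{U\in\mathcal U}\int F[U]\,d\mu ,
$$

*where $\mu$ ranges over the probability measures on $\mathbb R^N$. The maximum is attained at $\mu^*$.*

*Proof.* The choice $U=W^*$ shows that the infimum is at most $\Lambda^*$ for every $\mu$. It remains to exclude the existence of $U\in\mathcal U$ with $\int F[U]\,d\mu^*<\Lambda^*$.

For such a $U$ and large $k$, the bounded function $\min\{\Lambda^*-F[U],k\}$ has positive $\mu^*$-mean. By (D2), the diffusion associated with $W^*$ satisfies

$$
\int_0^t\big(\Lambda^*-F[U](X_s)\big)ds\to\infty\qquad\text{almost surely.}
$$

Let $\tau_n$ be its first visit to $\bar B_1$ after time $n$, which is finite by recurrence. Then $Z_{\tau_n}\to\infty$ almost surely, while $E_xZ_{\tau_n}\le\phi(x)$ by Lemma 3.1. This contradicts Fatou's lemma. $\square$

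**Remark 5.2.** Write $V=V_0+V_1$ with $V_1$ bounded, and put $J(\mu)=\sup_{U\in\mathcal U}\int(V_1-F[U])\,d\mu$. The formula becomes

$$
\Lambda^*=\max_\mu\Big\{\int V_1\,d\mu-J(\mu)\Big\},
$$

which is [10, Theorem 5.1]. The choice $U=W_0$ gives $\int F[W_0]\,d\mu^*\ge\Lambda^*$, and hence the moment bound of [10, Corollary 5.2].

## References

[1] Arapostathis, A., Biswas, A. and Saha, S. (2019). Strict monotonicity of principal eigenvalues of elliptic operators in $\mathbb R^d$ and risk-sensitive control. *J. Math. Pures Appl.* **124** 169–219. arXiv:1704.02571.

[2] Barles, G. and Meireles, J. (2016). On unbounded solutions of ergodic problems in $\mathbb R^m$ for viscous Hamilton–Jacobi equations. *Comm. Partial Differential Equations* **41** 1985–2003. arXiv:1609.04596.

[3] Berestycki, H., Nirenberg, L. and Varadhan, S. R. S. (1994). The principal eigenvalue and maximum principle for second-order elliptic operators in general domains. *Comm. Pure Appl. Math.* **47** 47–92.

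[4] Donsker, M. D. and Varadhan, S. R. S. (1976). Asymptotic evaluation of certain Markov process expectations for large time III. *Comm. Pure Appl. Math.* **29** 389–461.

[5] Fathi, A. and Siconolfi, A. (2004). Existence of $C^1$ critical subsolutions of the Hamilton–Jacobi equation. *Invent. Math.* **155** 363–388.

[6] Gilbarg, D. and Trudinger, N. S. (1983). *Elliptic Partial Differential Equations of Second Order*, 2nd ed. Springer, Berlin.

[7] Ichihara, N. (2011). Recurrence and transience of optimal feedback processes associated with Bellman equations of ergodic type. *SIAM J. Control Optim.* **49** 1938–1960.

[8] Ichihara, N. (2013). Criticality of viscous Hamilton–Jacobi equations and stochastic ergodic control. *J. Math. Pures Appl.* **100** 368–390.

[9] Ichihara, N. and Sheu, S.-J. (2013). Large time behavior of solutions of Hamilton–Jacobi–Bellman equations with quadratic nonlinearity in gradients. *SIAM J. Math. Anal.* **45** 279–306.

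[10] Kaise, H. and Sheu, S.-J. (2006). On the structure of solutions of ergodic type Bellman equation related to risk-sensitive control. *Ann. Probab.* **34** 284–320. arXiv:math/0602625.

[11] Khasminskii, R. (2012). *Stochastic Stability of Differential Equations*, 2nd ed. Springer, Heidelberg.

[12] Pinsky, R. G. (1995). *Positive Harmonic Functions and Diffusion*. Cambridge Univ. Press.

[13] Robertson, S. and Xing, H. (2015). Large time behavior of solutions to semilinear equations with quadratic growth in the gradient. *SIAM J. Control Optim.* **53** 185–212. arXiv:1307.5343.
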